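\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf An irreducible symplectic V-manifold of dimension 10
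and its Beauville--Bogomolov lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Prym varieties of the hyperplane sections of a general
Enriques surface of degree 10 in $\PP^5$ compactify to an irreducible
symplectic V-manifold of dimension 10. Its smooth locus is simply connected
and its singular locus has codimension 6. Its Beauville--Bogomolov lattice is
$U^2\oplus U(2)\oplus E_8(-2)$ and its Fujiki constant is $30240$.
\end{abstract}

\section*{Introduction}

A V-manifold is a normal complex space with finite quotient singularities.
Fujiki \cite{Fujiki} proposed to study symplectic V-manifolds alongside the
very scarce compact symplectic manifolds. We call a compact K\"ahler V-manifold
\emph{irreducible symplectic} if its singular locus has codimension at least 4,
its smooth locus is simply connected, and the holomorphic 2-forms on the smooth
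locus are the multiples of one symplectic form. The condition on the smooth
locus is stronger than the simple connectedness required in
\cite{Markou,Menet}. It rules out the examples that are merely finite quotients
of other ones. These V-manifolds appear as factors in Campana's decomposition
theorem \cite{Campana}. They carry a Beauville--Bogomolov form
\cite{Namikawa}, and they satisfy a global Torelli theorem \cite{Torelli}.

Many singular examples are known in dimension 4, and a few in dimension 6
\cite{Fujiki,FuMenet,Thirty,BGMM}. They are obtained by partially resolving
finite quotients. In higher dimension one has several constructions of singular
irreducible symplectic varieties \cite{PR,BCGPSV,LLX,Carini}. To our knowledge,
however, the literature contains no variety of dimension greater than 6 that has
been shown to be a singular irreducible symplectic V-manifold.

Markushevich and Tikhomirov \cite{Markou} introduced another source of
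examples, the compactified families of Prym varieties attached to a K3 surface
with an anti-symplectic involution. Their fourfold is a V-manifold, and Menet
computed its lattice in \cite{Menet}. Arbarello, Sacc\`a and Ferretti
\cite{ASF} carried out the construction for curves of any genus $g$ on an
Enriques surface. They studied the singularities given by sums of two stable
sheaves, and showed that there is no symplectic resolution in the
non-hyperelliptic case. They also proved that a resolution is simply connected,
and that it has $h^{2,0}=1$ when $g$ is odd. The case $g=3$ is examined by Kong
and Sawon \cite{KongSawon}. The introduction of \cite{Thirty} asks which
irreducible symplectic V-manifolds arise from Prym varieties, and what their
second Betti numbers are.

We show that a suitable linear system of genus 6 gives an irreducible
symplectic V-manifold of dimension 10. We determine its singularities, its
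Beauville--Bogomolov lattice and its Fujiki constant (Theorem \ref{main}). The
linear system is the Fano polarization. It has no non-reduced member, and this
forces every self-dual sheaf in the compactification to have a finite
automorphism group. The phenomenon is sporadic: it does not occur on an
Enriques surface in any higher genus. Thus we obtain neither an infinite series
nor a new smooth manifold.

No description of our variety as a partially resolved quotient is available, so
the method of \cite{Menet} cannot be used for the lattice. We construct classes
from the universal sheaf, as Mukai and O'Grady \cite{OGrady} do for moduli of
sheaves. We then decide their divisibility by monodromy and by the characters of
the local groups. Our use of vanishing cycles for the fundamental group follows
\cite{ASF}.

Section 1 contains the facts that we need on the hyperplane sections. In
Section 2 we state the main theorem and prove that the variety is an irreducible
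symplectic V-manifold. Section 3 is devoted to the lattice.

\section{\bf Hyperplane sections of an Enriques surface of degree 10}

\subsection{The Fano polarization}\label{notation}

We refer to \cite[Chapter VIII]{BHPV} and \cite{CD} for Enriques surfaces. Let
$T$ be an Enriques surface, $\pi:S\to T$ its K3 cover and $\iota$ the covering
involution. We put $\E=\Num(T)\simeq U\oplus E_8(-1)$. There is an isometry
$$H^2(S,\Z)\simeq U\oplus\E\oplus\E,\qquad
\iota^*(z,x,y)=(-z,y,x),\qquad \pi^*x=(0,x,x).$$
For $x\in\E$ we write $x^-=(0,x,-x)$. The anti-invariant lattice is
$$N=U\oplus\{x^-\mid x\in\E\}\simeq U\oplus U(2)\oplus E_8(-2).$$

\begin{defi}
We say that $T$ is general if $N$ contains no algebraic class $r$ with
$-28\leq r^2<0$.
\end{defi}

From now on $T$ is general. It contains no smooth rational curve, since the
difference of the two preimages of such a curve would have square $-4$. So every
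effective divisor on $T$ is nef. Let $\mathcal{K}\subset\E$ be the set of
non-zero classes in the closed positive cone. These are exactly the classes of
non-zero effective divisors.

There are isotropic classes $f_1,\dots,f_{10}\in\mathcal{K}$ with
$f_i\cdot f_j=1$ for $i\neq j$. They generate a sublattice of index 3, and their
sum is divisible by 3. We fix a line bundle $L$ with
$$3L\equiv f_1+\dots+f_{10}.$$
It is called a \emph{Fano polarization}. We have $L^2=10$ and $L\cdot f_i=3$.
Moreover,
\begin{equation}\label{three}
L\cdot A\geq3\quad\text{for all }A\in\mathcal{K}.
\end{equation}
Indeed, either $A$ is a multiple of some $f_i$, or $A\cdot f_i\geq1$ for all
$i$. By \cite[Chapter IV]{CD}, it follows that $L$ is very ample.

We put $\Pi=|L|\simeq\PP^5$ and $D=\pi^*L$. For a curve $C\subset T$ we write
$\widetilde C=\pi^{-1}(C)$. The smooth members of $\Pi$ have genus 6. They form
an open set $\Pi_0$, whose complement $\Delta$ is an irreducible hypersurface.

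\subsection{Reducible curves}

\begin{lemme}\label{double}
There is no $A\in\mathcal{K}$ such that $L-2A\in\mathcal{K}\cup\{0\}$.
\end{lemme}
\begin{proof}
The class $L$ is not divisible by 2. If $L-2A\in\mathcal{K}$, then
\eqref{three} gives $10\geq 2L\cdot A+3$, so $L\cdot A=3$. The Hodge index
theorem gives $A^2=0$. Hence $(L-2A)^2=-2$, a contradiction.
\end{proof}

\begin{prop}\label{curves}
\begin{itemize}
\item[1)] Every $C\in\Pi$ is reduced, and the preimage in $S$ of each
irreducible component of $C$ is irreducible.
\item[2)] Let $C=A_1+\dots+A_k$, with $k\geq2$ and the $A_i$ effective and
non-zero. Either $k=2$ and $A_1\cdot A_2\in\{3,4,5\}$, or $k=3$ and the three
numbers $A_i\cdot A_j$, $i<j$, are $1,2,2$.
\item[3)] For each $i$ there is a curve $A_1+A_2\in\Pi$ with $A_1\equiv f_i$,
where $A_1$ and $A_2$ are smooth, irreducible, and meet transversally in three
points.
\end{itemize}
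\end{prop}
\begin{proof}
1) A multiple component would contradict Lemma \ref{double}. Suppose that a
component $A$ has reducible preimage $\Gamma+\iota(\Gamma)$. Then
$$(\Gamma-\iota(\Gamma))^2=4\Gamma^2-2A^2\geq-8-20.$$
The algebraic part of $N$ is negative definite and $T$ is general, so the class
of $\Gamma$ is invariant. Then $A$ is divisible by 2 in $\E$, and Lemma
\ref{double} is contradicted again.

2) By \eqref{three} we have $k\leq3$. The Hodge index theorem shows that
$A_i^2=0$ if $L\cdot A_i\leq4$, and that $A_i^2\in\{0,2\}$ if $L\cdot A_i=5$.
For $k=2$ we may assume $L\cdot A_1\leq5$, and we use
$A_1\cdot A_2=L\cdot A_1-A_1^2$. For $k=3$ the degrees are $3,3,4$, and we solve
the equations $\sum_{j\neq i}A_i\cdot A_j=L\cdot A_i$.

3) Let $A_1$ be an effective divisor of class $f_i$. It is integral by
\eqref{three}, and its arithmetic genus is 1. The bundle $L'=L(-A_1)$ has square
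4 and is effective. By 1), $\widetilde A_1$ is irreducible. So $A_1$ is not
rational, and hence it is smooth.

If an isotropic class $f\in\mathcal{K}$ had $f\cdot L'\leq1$, we would have
$L'-2f\in\mathcal{K}$, contrary to Lemma \ref{double}. Therefore $|L'|$ has no
base points \cite[Chapter IV]{CD}, and we take for $A_2$ a general member.
\end{proof}

\noindent\textbf{Remark}: Lemma \ref{double} is false for every ample class $H$
with $H^2>10$. Indeed, there is an isotropic $f\in\mathcal{K}$ with
$(H\cdot f)^2\leq H^2$ \cite[Chapter II]{CD}. Then $4H\cdot f\leq H^2$, so that
$H-2f\in\mathcal{K}$.

\subsection{Vanishing cycles}

We fix a general line $\Lambda\subset\Pi$. It is a Lefschetz pencil, and its
members are irreducible by Proposition \ref{curves}. Comparing Euler numbers, we
find that $12+10+20=42$ of them are singular.

Let $C\in\Lambda$ be smooth, and let $H^-$ be the kernel of
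$\pi_*:H_1(\widetilde C,\Z)\to H_1(C,\Z)$. This is the first homology group of
the Prym variety. Half of the intersection form is a unimodular form $\Xi$ on
$H^-$.

\begin{prop}\label{vanishing}
The coinvariants of $H^-$ under the monodromy of $\Lambda$ are zero. Every
invariant alternating form on $H^-$ is a multiple of $\Xi$.
\end{prop}
\begin{proof}
Each vanishing cycle on $C$ lifts to two cycles $\gamma_i$ and
$\iota(\gamma_i)$. Put $w_i=\gamma_i-\iota(\gamma_i)$. The corresponding
monodromy on $H^-$ is
$$x\longmapsto x\pm\Xi(x,w_i)w_i.$$
Since $\Delta$ is irreducible, the $w_i$ are conjugate up to sign.

We claim that they generate $H^-$. Let $T'$ be the total space of the pencil
with one smooth fibre, other than $C$, removed. The pencil has a section, so
$\pi_1(T')=\pi_1(T)=\Z/2\Z$. Up to homotopy, $T'$ is obtained from $C$ by
attaching discs along the vanishing cycles. Let $\Z^-$ be the sign local system.
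We have $H_1(T',\Z^-)=H_1(\Z/2\Z,\Z^-)=0$, so the vanishing cycles generate
$H_1(C,\Z^-)$. The exact sequence $0\to\Z^-\to\pi_*\Z\to\Z\to0$ shows that this
group maps onto $H^-$. This proves the claim.

The $w_i$ are conjugate and generate $H^-$, so they are primitive. Since $\Xi$
is unimodular, they vanish in the coinvariants. Finally, if $\omega$ is an
invariant alternating form, invariance under the $i$-th transvection gives
$\omega(w_i,\cdot)=c_i\,\Xi(w_i,\cdot)$. The $c_i$ are equal by conjugacy, and
the result follows.
\end{proof}

\section{\bf The relative Prym variety is a V-manifold}

\subsection{Statement of the main theorem}

Let $\sM$ be the stack of semistable sheaves on $S$ with Mukai vector $(0,D,0)$,
and let $M$ be its projective moduli space. A pure sheaf with this Mukai vector
is semistable if and only if all its subsheaves have $\chi\leq0$.

We recall the following facts from \cite{Mumford1,Mumford2}. Let
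$\widetilde C\to C$ be a connected \'etale double cover of a smooth curve.
\begin{itemize}
\item The line bundles $F$ on $\widetilde C$ with $\Nm F\simeq\omega_C$ form two
translates of the Prym variety. They are distinguished by the parity of
$h^0(F)$, which is constant in families.
\item Tensoring by $\OO(q-\iota(q))$, $q\in\widetilde C$, exchanges the two
translates.
\item The theta divisor of $\widetilde C$ has class $2\Xi$ on each translate. On
the even one, it cuts out twice a divisor of class $\Xi$.
\end{itemize}

\begin{defi}
We denote by $P$ the normalization of the closure in $M$ of the union of the
even translates, for $C\in\Pi_0$. We denote by $\eta:P\to\Pi$ the support map.
\end{defi}

This is the construction of \cite{ASF}, applied to sheaves of Euler
characteristic 0 instead of degree 0.

\begin{thm}\label{main}
Let $T$ be a general Enriques surface with a Fano polarization.
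\begin{itemize}
\item[1)] The variety $P$ is a projective irreducible symplectic V-manifold of
dimension 10. In particular, $P_{\reg}$ is simply connected.
\item[2)] The singular locus of $P$ is non-empty, of codimension 6. Each
singularity is analytically isomorphic to one of
$$\C^4\times(\C^6/\pm1),\qquad \C^2\times(\C^8/\pm1),\qquad \C^{10}/\pm1,$$
$$(\C^2\oplus\C^4\oplus\C^4)/(\Z/2\Z)^2.$$
In the last case the group acts on the three summands by its three non-trivial
characters.
\item[3)] The Beauville--Bogomolov lattice $H^2(P,\Z)$ is isomorphic to
$$U^2\oplus U(2)\oplus E_8(-2),$$
and $\alpha^{10}=30240\,B_P(\alpha,\alpha)^5$ for all $\alpha\in H^2(P,\Z)$.
\end{itemize}
\end{thm}

Points 1) and 2) are proved in this section, and point 3) in the next one.

\subsection{Self-dual sheaves}

For a pure sheaf $F$ of dimension 1 we put
$$\D F=\iota^*\mathcal{E}xt^1(F,\omega_S).$$
This is an exact contravariant functor which commutes with base change in flat
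families. It changes the sign of $\chi$, and $\D\D F\simeq F$. In particular it
preserves $\sM$.

If $F$ is a line bundle on $\widetilde C$, an isomorphism $\varphi:F\to\D F$ is
the same as an isomorphism $F\otimes\iota^*F\to\pi^*\omega_C$. We fix the sign
of the biduality isomorphism so that $\varphi$ is symmetric, that is
$\D\varphi=\varphi$, exactly when it descends to an isomorphism
$\Nm F\to\omega_C$.

With this choice, $F\mapsto\D F$ and $a\mapsto\D(a)^{-1}$ define an action of
$\Z/2\Z$ on $\sM$. Its stack of fixed points parametrizes the pairs
$(F,\varphi)$ with $\varphi$ a symmetric isomorphism. The Fitting support of
such an $F$ is invariant, so it belongs to $\pi^*|L|$ or to $\pi^*|L+K_T|$. Let
$\sQ$ be the open and closed substack where it belongs to $\pi^*|L|$.

\begin{lemme}\label{split}
Every $(F,\varphi)\in\sQ$ is an orthogonal sum
$\bigoplus_{i=1}^k(F_i,\varphi_i)$. Here $F_i$ is stable with $\chi(F_i)=0$ and
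support $\widetilde A_i$, and the curves $A_i\subset T$ have no common
components. In particular,
$$\Aut(F)=(\C^*)^k,\qquad \Aut(F,\varphi)=\{\pm1\}^k.$$
\end{lemme}
\begin{proof}
By Proposition \ref{curves}, the Fitting support of $F$ is reduced and each of
its components is invariant. Let $F_1\subset F$ be a stable subsheaf with
$\chi(F_1)=0$. The sheaves $F_1$ and $\D F_1$ have the same support, and the
composition
$$F_1\longrightarrow F\stackrel{\varphi}{\longrightarrow}\D F
\longrightarrow\D F_1$$
is an isomorphism at its generic points. So it is injective. It is then
bijective, because both sheaves have $\chi=0$. Thus $F_1$ splits off
orthogonally, and we conclude by induction.
\end{proof}

\begin{prop}\label{smooth}
The stack $\sQ$ is a smooth proper Deligne--Mumford stack, and its coarse space
is finite over $M$. The tangent space at $(F,\varphi)$ is, as a representation
of $\{\pm1\}^k$,
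\begin{equation}\label{tangent}
W_0\oplus\bigoplus_{i<j}\Ext^1(F_i,F_j).
\end{equation}
The action on $W_0$ is trivial. The summand $\Ext^1(F_i,F_j)$ has dimension
$2A_i\cdot A_j$, and $(\epsilon_1,\dots,\epsilon_k)$ acts on it by
$\epsilon_i\epsilon_j$. Mukai's form restricts to a symplectic form on the
stable locus of $\sQ$.
\end{prop}
\begin{proof}
Put $G=\Aut(F)$. The stabilizer of $F$ in the quotient stack $[\sM/(\Z/2\Z)]$ is
$\widehat G=G\rtimes\langle\tau\rangle$, where the involution $\tau$ is given by
$\varphi$ and acts on $G$ by inversion.

Since $F$ is polystable, the \'etale slice theorem \cite{AHR} applies. It
identifies this quotient stack, \'etale locally on $M/(\Z/2\Z)$, with
$[K/\widehat G]$ for an affine scheme $K$, and it identifies $\sM$ with $[K/G]$.
All the elements of $\widehat G\setminus G$ are conjugate to $\tau$ under $G$.
Hence the stack of fixed points is locally
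$$[K^\tau/G^\tau],\qquad G^\tau=\{\pm1\}^k.$$
For a reductive subgroup $H\subset\widehat G$, the map
$K^H/\!\!/N_{\widehat G}(H)\to K/\!\!/\widehat G$ is finite \cite{Luna}. We
apply this to $H=\langle\tau\rangle$. It follows that $\sQ$ is a separated
Deligne--Mumford stack whose coarse space is finite over $M$.

The involution $\tau$ acts on $\Ext^*(F,F)$ by $a\mapsto-a^\dagger$, where
$a^\dagger=\varphi^{-1}\D(a)\varphi$. The tangent space of the pair
$(F,\varphi)$ is $\Ext^1(F,F)^\tau$, and its obstructions lie in
$\Ext^2(F,F)^\tau$. By Serre duality,
$$\Ext^2(F,F)=\bigoplus_i\Ext^2(F_i,F_i),$$
and the trace identifies each summand with $H^2(S,\OO_S)$. The functor $\D$ is
composed of the derived dual, a shift by one and $\iota^*$. The first operation
preserves the trace. The second changes its sign. So does the third, because
$\iota$ is anti-symplectic. Therefore
\begin{equation}\label{trace}
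\tr(a^\dagger)=\tr(a)\qquad\text{for }a\in\Ext^2(F_i,F_i).
\end{equation}
So $\tau=-1$ on $\Ext^2(F,F)$, and $\sQ$ is smooth.

The involution $\tau$ preserves $\Ext^1(F_i,F_i)$, and it exchanges
$\Ext^1(F_i,F_j)$ with $\Ext^1(F_j,F_i)$. This gives \eqref{tangent}. The
dimensions follow from Riemann--Roch.

Finally, for $a,b\in\Ext^1(F,F)$ we have $(ab)^\dagger=-b^\dagger a^\dagger$. By
\eqref{trace}, Mukai's symplectic form $\tr(ab)$ \cite{Mukai} is
$\tau$-invariant. So it is non-degenerate on the fixed subspace.
\end{proof}

The even translates over $\Pi_0$ form a connected open substack of $\sQ$ of
dimension 10. Let $\sP$ be the connected component of $\sQ$ which contains it.
The coarse space of $\sP$ is normal, and it is finite and birational over its
image in $M$. So it is $P$.

Thus $P$ is a projective V-manifold. By \eqref{tangent} and Proposition
\ref{curves}, its singularities are among those listed in Theorem \ref{main}.
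Its smooth locus is the locus of stable sheaves, and is therefore symplectic. The
general fibre of $\eta$ is Lagrangian, since it lies in a Jacobian, which is
Lagrangian in $M$.

Note also that $\sQ\to\Pi$ is smooth at the points where $F$ is a line bundle on
its support. Indeed, near such a point $\sQ$ is the fixed locus of a fibrewise
involution on the relative Picard stack, which is smooth over $\Pi$.

\subsection{A rational curve through two singular points}\label{curveR}

Let $C=A_1+A_2$ be as in 3) of Proposition \ref{curves}. The nodes of
$\widetilde C$ are six points $p_j,\iota(p_j)$, $j=1,2,3$. We choose line
bundles $F_1$ and $F_2$ on $\widetilde A_1$ and $\widetilde A_2$ whose norms are
$\omega_{A_1}$ and $\omega_{A_2}$. Then $F_1\oplus F_2$ defines a point of
$\sQ$.

Let $t=(t_1,t_2,t_3)\in(\PP^1)^3$, where $t_j$ is a line in the plane
$F_1(p_j)|_{p_j}\oplus F_2|_{p_j}$. We take coordinates such that $t_j=0$ is the
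second summand and $t_j=\infty$ is the first. We define a sheaf $F_t$ of
rational sections of $F_1\oplus F_2$ as follows.
\begin{itemize}
\item Away from the nodes, it is $F_1\oplus F_2$.
\item At $p_j$, it consists of the sections of $F_1(p_j)\oplus F_2$ whose value
lies in $t_j$.
\item At $\iota(p_j)$, it is the dual, with respect to
$\varphi_1\oplus\varphi_2$, of the stalk at $p_j$.
\end{itemize}
This is a flat family of sheaves with symmetric isomorphisms $F_t\to\D F_t$. For
$t=0$ we recover $F_1\oplus F_2$.

For $t$ small with non-zero coordinates, $F_t$ is a semistable line bundle on
$\widetilde C$, so it deforms to the nearby smooth curves. Replacing $F_2$ by
$F_2(q-\iota(q))$, with $q\in\widetilde A_2$ general, changes the parity of
these deformations. So we may assume that the parity is even. We have proved the
following lemma, which completes the proof of 2) of Theorem \ref{main}.

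\begin{lemme}\label{points}
For each $i\in\{1,\dots,10\}$, the stack $\sP$ contains a point $F_1\oplus F_2$
with $c_1(F_1)=\pi^*f_i$. The singularity of $P$ at this point is
$\C^4\times(\C^6/\pm1)$.
\end{lemme}

Now take $t=(t_1,0,0)$, and write $p=p_1$. For $t_1=\infty$ we obtain
$F_1(p-\iota(p))\oplus F_2(\iota(p)-p)$. For $t_1\neq0,\infty$, the largest
subsheaves supported on the two components are $F_1(-\iota(p))$ and $F_2(-p)$.
They have $\chi=-1$, so $F_t$ is stable.

Hence we have a morphism $\PP^1\to\sP$. The corresponding family $\sF$ on
$S\times\PP^1$ fits in an exact sequence
\begin{equation}\label{family}
0\to\bigl(F_1(-\iota(p))\oplus F_2(-p)\bigr)\boxtimes\OO\to\sF\to
(\OO_p\oplus\OO_{\iota(p)})\boxtimes\OO(-1)\to0.
\end{equation}
The automorphism $(1,-1)$ of $F_1\oplus F_2$ identifies $F_t$ with $F_{-t}$. We
therefore obtain a morphism
$$R:=\PP^1/\pm1\longrightarrow P.$$

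\subsection{Restriction to the pencil}

Put $Y=\eta^{-1}(\Lambda)$. It lies in $P_{\reg}$, since the members of
$\Lambda$ are irreducible. By Bertini's theorem it is a smooth sixfold.

\begin{lemme}\label{nodal}
Let $C\in\Lambda$ be singular. The fibre $\eta^{-1}(C)$ is reduced and
irreducible. The critical locus $\Sigma_C$ of $\eta$ in this fibre is a
translate of the Prym variety of the normalization of $C$. Along $\Sigma_C$, the
map $Y\to\Lambda$ is given by $xy$ in local coordinates. The normal bundle of
$\Sigma_C$ in $Y$ has trivial rational Chern classes.
\end{lemme}
\begin{proof}
The curve $\widetilde C$ is irreducible, with two nodes exchanged by $\iota$. A
self-dual sheaf is locally free at both nodes or at neither.

The kernel of the norm map on the generalized Jacobian of $\widetilde C$ is an
extension by $\C^*$ of the corresponding kernel for the normalization. Hence the
line bundles in $\sQ$ over $C$ form two components of dimension 5. The other
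sheaves are the direct images of the line bundles on the normalization whose
norm is canonical. They form two components of dimension 4.

In both cases, tensoring by $\OO(q-\iota(q))$ exchanges the two components. This
operation extends to the nearby curves, where it changes the parity. Moreover,
every point of $\sQ$ over $C$ deforms to the smooth curves, as the local model
below shows. So $P$ contains exactly one component of each kind.

Let $s$ be a local equation of $\Delta$. At a sheaf which is not locally free,
the relative compactified Jacobian over $\Pi$ is smooth over
$\{xy=s=x'y'\}$, with one pair of coordinates for each node. We can choose these
coordinates so that the involution exchanges $(x,y)$ with $(x',y')$. On the fixed
locus we get $s=xy$. This gives the local model. It also shows that the line
bundles are dense in the fibre, which is thus reduced and irreducible.

The normal bundle of $\Sigma_C$ in $Y$ is also its Zariski normal bundle in the
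fibre. The identity component of the kernel of the norm acts on the fibre, and it
acts transitively on $\Sigma_C$ by translations. So this bundle is homogeneous,
and its rational Chern classes vanish.
\end{proof}

We put $\ell=\eta^*c_1(\OO_\Pi(1))$.

\begin{prop}\label{pi1}
The variety $P_{\reg}$ is simply connected. Moreover, there is a class in
$H_2(P_{\reg},\Z)$ on which $\ell$ takes the value 1.
\end{prop}
\begin{proof}
Let $Y'$ be the complement of a smooth fibre in $Y$. It maps to the affine line
with reduced fibres. So $\pi_1(Y')$ is a quotient of the fundamental group $H^-$
of a smooth fibre. In particular it is abelian, and hence it is a quotient of the
coinvariants of $H^-$. By Proposition \ref{vanishing}, it is trivial.

By Zariski's theorem, $\pi_1(\Lambda\cap\Pi_0)\to\pi_1(\Pi_0)$ is onto. It
follows that the maps
$$\pi_1(Y'\cap\eta^{-1}(\Pi_0))\longrightarrow\pi_1(\eta^{-1}(\Pi_0))
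\longrightarrow\pi_1(P_{\reg})$$
are onto. Their composition factors through $\pi_1(Y')$, which proves the first
assertion.

The second follows from the exact sequence
$$H_2(Y,\Z)\longrightarrow H_2(Y,Y',\Z)=\Z\longrightarrow H_1(Y',\Z)=0,$$
in which the first map is the intersection with a fibre.
\end{proof}

\subsection{The group $H^2(P,\Q)$}

\begin{prop}\label{betti}
We have $h^{2,0}(P)=1$ and $b_2(P)\leq14$.
\end{prop}
\begin{proof}
Put $P_0=\eta^{-1}(\Pi_0)$. Since $P$ is a V-manifold, $H^2(P,\Q)$ is pure of
weight 2. The kernel of the restriction to $P_0$ is spanned by the classes of the
divisors contained in $\eta^{-1}(\Delta)$, and the image lies in
$W_2H^2(P_0,\Q)$.

Let $V$ be the variation of Hodge structure on $\Pi_0$ whose fibre is the
anti-invariant part of $H^1(\widetilde C,\Q)$. The Leray spectral sequence of
$P_0\to\Pi_0$ degenerates, and it is compatible with the mixed Hodge structures
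\cite{Saito}. So the graded pieces of $W_2H^2(P_0,\Q)$ are
$$W_2H^2(\Pi_0,\Q),\qquad W_2H^1(\Pi_0,V),\qquad H^0(\Pi_0,\wedge^2V).$$
The first is zero. The third is spanned by the polarization, by Proposition
\ref{vanishing}.

For the second, consider the universal curve $\widetilde{\mathcal{C}}\to\Pi$,
and let $\widetilde{\mathcal{C}}_0$ be its restriction to $\Pi_0$. By the Leray
spectral sequence again, $W_2H^1(\Pi_0,V)$ is a subquotient of the anti-invariant
part of $W_2H^2(\widetilde{\mathcal{C}}_0,\Q)$. Since $\widetilde{\mathcal{C}}$
is a $\PP^4$-bundle over $S$, this anti-invariant part is a quotient of
$N\otimes\Q$.

Thus the image of $H^2(P,\Q)$ has dimension at most 13, and $h^{2,0}(P)\leq1$.
Holomorphic forms on the smooth locus of a V-manifold extend to a resolution, so
the symplectic form gives $h^{2,0}(P)=1$. Together with Proposition \ref{pi1},
this proves 1) of Theorem \ref{main}.

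Now \cite[Theorem 3]{Schwald} applies, and all the fibres of $\eta$ have
dimension 5. By Lemma \ref{nodal}, the divisor $\eta^{-1}(\Delta)$ is then
irreducible. So the kernel of the restriction has dimension 1.
\end{proof}

\section{\bf The Beauville--Bogomolov lattice}

\subsection{Classes given by the universal sheaf}

Let $\rho:\sP\to P$ be the map to the coarse space. For a point $x$ we denote by
$G_x$ its automorphism group. A class in $H^2(\sP,\Z)$ restricts to an element of
$H^2(G_x,\Z)=\Hom(G_x,\C^*)$, which we call its \emph{character} at $x$. Since
$R^1\rho_*\Z=0$, the Leray spectral sequence gives an exact sequence
\begin{equation}\label{descent}
0\longrightarrow H^2(P,\Z)\longrightarrow H^2(\sP,\Z)\longrightarrow
\prod_x\Hom(G_x,\C^*).
\end{equation}
The same holds over $P_{\reg}$, where $G_x=\{\pm1\}$. The groups $H^2(P,\Z)$ and
$H^2(P_{\reg},\Z)$ are torsion free, by Proposition \ref{pi1}.

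Let $\sF$ be the universal sheaf on $S\times\sP$, and let $\mathrm{pr}$ be the
projection to $\sP$. We have $c_1(\sF)=D+\ell$. For $e\in H^2(S,\Z)$ we define
classes in $H^2(\sP,\Z)$ by
$$\delta=-c_1(R\mathrm{pr}_*\sF),\qquad
\mu(e)=(e\cdot D)\ell-\mathrm{pr}_*(c_2(\sF)\cdot e).$$
In rational cohomology, $\mu(e)=\mathrm{pr}_*(\ch_2(\sF)\cdot e)$. The
self-duality of $\sF$ gives $\iota^*\ch_2(\sF)=-\ch_2(\sF)$. Hence
\begin{equation}\label{anti}
\mu(\iota^*e)=-\mu(e)\qquad\text{in }H^2(\sP,\Q).
\end{equation}

At a point $\bigoplus F_i$, the character of $\delta$ is
$\prod\epsilon_i^{\chi(F_i)}=1$, and the character of $\mu(e)$ is
\begin{equation}\label{character}
(\epsilon_1,\dots,\epsilon_k)\longmapsto\prod_i\epsilon_i^{\,e\cdot c_1(F_i)}.
\end{equation}
The classes $c_1(F_i)$ are invariant, so this character is trivial for $e\in N$.
By \eqref{descent}, we obtain a subgroup
$$\mathcal{H}=\Z\ell+\Z\delta+\mu(N)\subset H^2(P,\Z).$$

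\subsection{Plan of the proof}\label{plan}

We will first calculate the form on $\mathcal{H}$, and then show that
$\mathcal{H}=H^2(P,\Z)$. In both steps we let the surface $T$ vary.

Let $\Omega$ be the connected component of the period domain of $N$ which
contains the period of $T$. The periods of general surfaces form the complement
$\Omega_0$ of a locally finite union of hyperplanes, so $\Omega_0$ is connected.
Each of its points defines a marked Enriques surface. On this surface there are
two line bundles, $L$ and $L+K_T$, in our numerical class. The choice of one of
them defines an unramified double cover $\Omega_1\to\Omega_0$.

The proof of Proposition \ref{smooth} applies in families. Indeed, the
obstruction to extending $(F,\varphi)$ along a deformation of $(S,\iota)$ also
lies in $\Ext^2(F,F)^\tau=0$. So the stacks $\sP$ form a smooth proper family
over $\Omega_1$, which is topologically locally trivial. The classes $\ell$,
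$\delta$ and $\mu(e)$ are locally constant in this family.

\subsection{The form on $\mathcal{H}$}

By \cite{Namikawa,Schwald}, there are an indivisible integral form $B_P$ and a
constant $c_P>0$ such that $\alpha^{10}=c_PB_P(\alpha,\alpha)^5$. We have
$B_P(\ell,\ell)=0$, since $\ell^{10}=0$. The class $\delta$ restricts to $2\Xi$
on a smooth fibre, so $\delta^5\ell^5=2^5\cdot5!$. Hence $B_P(\delta,\ell)>0$.

Let $B$ be the multiple of $B_P$ such that $B(\delta,\ell)=1$. Comparing the
coefficients of $t^5$ in $(\delta+t\ell)^{10}$, we find
\begin{equation}\label{fujiki}
\alpha^{10}=\binom{10}{5}5!\;B(\alpha,\alpha)^5=30240\,B(\alpha,\alpha)^5.
\end{equation}

\begin{lemme}\label{formN}
For $u\in N$ we have
$$B(\mu(u),\ell)=B(\mu(u),\delta)=0,\qquad B(\mu(u),\mu(u))=u^2.$$
\end{lemme}
\begin{proof}
These are homogeneous polynomial identities in $u$. So it is enough to prove them
for $u$ primitive with $u^2<-28$. In this case $u^\perp$ meets $\Omega_0$, and by
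Section \ref{plan} we may assume that $u$ is the class of a line bundle
$\mathcal{U}$.

The bundle $\mathcal{U}^2$ has trivial norm. It has degree 0 on each component of
each curve $\widetilde C$, $C\in\Pi$. Hence tensoring by $\mathcal{U}^2$ is an
automorphism of $\sQ$. For all sufficiently divisible $m$, tensoring by
$\mathcal{U}^m$ preserves the component $\sP$. By Grothendieck--Riemann--Roch,
this automorphism pulls $\delta$ back to
$$\delta-m\,\mu(u)-\frac{m^2u^2}{2}\,\ell.$$
The square of this class for $B$ is therefore independent of $m$. The
coefficients of $m$, $m^2$ and $m^3$ give the three identities.
\end{proof}

\begin{lemme}\label{even}
The number $B(\delta,\delta)$ is an even integer.
\end{lemme}
\begin{proof}
We apply Riemann--Roch on $Y$. In a neighbourhood of $Y$, the symplectic form and
$d\eta$ give a complex
$$0\longrightarrow\eta^*\Omega^1_\Pi\longrightarrow T_P\longrightarrow
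\eta^*T_\Pi\longrightarrow0.$$
It is exact outside the critical locus, which has codimension 2. So it is a
resolution of the cokernel of $d\eta$. By the local model in Lemma \ref{nodal},
this cokernel is the pullback of the normal bundle of $\Delta$ to the critical
locus.

Let $\Sigma\subset Y$ be the union of the 42 fourfolds $\Sigma_C$. On $Y$ we have
$\ell^2=0$ and $c_1(Y)=-4\ell$. Since the normal bundle of $\Sigma$ has trivial
Chern classes, we obtain
$$\ch(T_Y)=6-4\ell-[\Sigma],\qquad \td(Y)=1-2\ell+\frac{[\Sigma]}{12}.$$

The determinant line bundle of class $\delta$ has a canonical section. On each
smooth fibre it vanishes doubly along a divisor of class $\Xi$. The fibres of $Y$
are reduced and irreducible, so $\delta|_Y=2\Theta+k\ell$ for a divisor $\Theta$
on $Y$ and an integer $k$. The class $\Theta$ is a principal polarization on the
smooth fibres and on each $\Sigma_C$. Hence
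$$\chi(Y,\OO(\Theta))=\frac{\Theta^6}{720}-2+\frac{42}{12}.$$

Put $\delta'=\delta-k\ell$. By \eqref{fujiki}, we have
$64\,\Theta^6=\delta'^6\ell^4=11520\,B(\delta',\delta')$. It follows that
$$B(\delta',\delta')=4\chi(Y,\OO(\Theta))-6.$$
Finally, $B(\delta,\delta)=B(\delta',\delta')+2k$.
\end{proof}

These two lemmas and Proposition \ref{betti} give the following result.

\begin{prop}\label{sublattice}
We have $(\mathcal{H},B)\simeq U\oplus N$. In particular $b_2(P)=14$, and
$\mathcal{H}$ has finite index in $H^2(P,\Z)$.
\end{prop}

\subsection{The key lemma}

We put
$$N'=\{u\in N\otimes\Q\mid \mu(u)\in H^2(P,\Z)+\Q\ell\}.$$
This group contains $N$ with finite index. The singular points of $P$ enter the
calculation through the next lemma.

\begin{lemme}\label{key}
Let $x\in\E$ be such that $x\cdot L$ is even and $x^-/2\in N'$. Then $x\in2\E$.
\end{lemme}
\begin{proof}
Put $e=(0,x,0)$. Then $x^-=e-\iota^*e$, so $\mu(x^-)/2=\mu(e)$ in rational
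cohomology, by \eqref{anti}. By assumption there are $y\in H^2(P,\Z)$ and
$j\in\Q$ such that $y=\mu(e)+j\ell$ rationally.

Since $e\cdot D=x\cdot L$ is even, the character \eqref{character} is trivial at
the stable points. So the restriction of $\mu(e)$ to the stable locus comes from
a class $m\in H^2(P_{\reg},\Z)$. By Proposition \ref{pi1}, the number $j$ is an
integer, and we may assume $j=0$. As $H^2(P_{\reg},\Z)$ is torsion free, we get
$y|_{P_{\reg}}=m$.

Thus the integral classes $\rho^*y$ and $\mu(e)$ agree on the stable locus. Its
complement has codimension 6 in the smooth stack $\sP$, so they agree on $\sP$.
Consequently all the characters of $\mu(e)$ are trivial.

At the points of Lemma \ref{points}, this says that $x\cdot f_i$ is even for
$i=1,\dots,10$. The $f_i$ generate a sublattice of odd index in the unimodular
lattice $\E$. Hence $x\in2\E$.
\end{proof}

\subsection{The end of the proof of Theorem \ref{main}}

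Let $\Gamma$ be the group of isometries of $H^2(S,\Z)$ which commute with
$\iota^*$, fix $D$ and preserve $\Omega$. By the Torelli theorem it acts on
$\Omega_1$. The stabilizer $\Gamma_0$ of the component containing $(T,L)$ has
index at most 2. By Section \ref{plan}, it preserves $N'$. We will use two kinds
of elements.
\begin{itemize}
\item The permutations of the $f_i$ act on $\E$, which is generated by the $f_i$
and $L$. They act diagonally on $U\oplus\E\oplus\E$, and fix a positive plane in
$N$. So they belong to $\Gamma$, and the even permutations belong to $\Gamma_0$.
\item Let $\xi$ be one of the two standard isotropic generators of $U$, and let
$x\in\E$. The Eichler transvection
$$g_{\xi,x}(u)=u+(u\cdot\xi)\,x^--\bigl(u\cdot x^-+x^2\,(u\cdot\xi)\bigr)\xi$$
belongs to $\Gamma$. The map $x\mapsto g_{\xi,x}$ is a homomorphism, so
$g_{\xi,x}\in\Gamma_0$ for $x$ in a subgroup of index at most 2 of $\E$.
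\end{itemize}

\begin{lemme}\label{saturated}
We have $N'=N$.
\end{lemme}
\begin{proof}
Otherwise there are a prime $p$ and an element $u\in N\setminus pN$ with
$u/p\in N'$. We write $u=z+y^-$, with $z\in U$ and $y\in\E$. For every
$g\in\Gamma_0$ we also have $(gu-u)/p\in N'$.

\medskip
\noindent\emph{First case: $p$ is odd.}
Suppose that $z\in pU$. We choose $x\in2\E$ with $x\cdot y$ prime to $p$. Then
$g_{\xi,x}u-u$ is a non-zero multiple of $\xi$ modulo $p$, and we replace $u$ by
this element. So we may assume that $z\notin pU$.

We choose $\xi$ with $u\cdot\xi$ prime to $p$, and $x\in2\E$ with $x^2=8$. The
element $u'=g_{\xi,x}u-u$ has square $16(u\cdot\xi)^2$. There is an integral
class $\alpha\in\mu(u')/p+\Q\ell$, and by Lemma \ref{formN} it satisfies
$$B(\alpha,\alpha)=\frac{16(u\cdot\xi)^2}{p^2}.$$
By \eqref{fujiki}, the number $\alpha^{10}$ is not an integer. This is absurd.

\medskip
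\noindent\emph{Second case: $p=2$ and $z\notin2U$.}
We choose $\xi$ with $u\cdot\xi$ odd. The elements $x\in\E$ such that $x\cdot L$
is even and $g_{\xi,x}\in\Gamma_0$ form a subgroup of index at most 4. So one of
them is not in $2\E$. For this element,
$$g_{\xi,x}u-u\equiv x^-\pmod{2N}.$$
This contradicts Lemma \ref{key}.

\medskip
\noindent\emph{Third case: $p=2$ and $z\in2U$.}
Here $y^-/2\in N'$ and $y\notin2\E$. By Lemma \ref{key}, the number $y\cdot L$ is
odd. The ten numbers $y\cdot f_i$ have sum $3\,y\cdot L$, so they do not all have
the same parity. Hence there is an even permutation $g$ such that
$x=gy-y\notin2\E$. But $x\cdot L=0$ and $x^-/2\in N'$, which contradicts Lemma
\ref{key} again.
\end{proof}

\begin{thm}\label{fin}
We have $H^2(P,\Z)=\Z\ell\oplus\Z\delta\oplus\mu(N)$.
\end{thm}
\begin{proof}
Let $\alpha\in H^2(P,\Z)$. By Proposition \ref{sublattice}, we can write
$\alpha=j\ell+m\delta+\mu(u)$, with $j,m\in\Q$ and $u\in N\otimes\Q$.

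The exact sequence \eqref{family} shows that, on the line $\PP^1$ of Section
\ref{curveR}, the class $\delta$ has degree 2, while $\ell$ and $\mu(u)$ have
degree 0. This line is a double cover of $R$. So $\alpha\cdot R=m$, and $m$ is an
integer.

Then $u\in N'$, and $N'=N$ by Lemma \ref{saturated}. Finally $j\ell$ is integral,
so $j\in\Z$ by Proposition \ref{pi1}.
\end{proof}

By Proposition \ref{sublattice} and Theorem \ref{fin}, the form $B$ is integral
and indivisible on $H^2(P,\Z)$. Therefore $B=B_P$, and
$$(H^2(P,\Z),B_P)\simeq U\oplus N\simeq U^2\oplus U(2)\oplus E_8(-2).$$
The Fujiki constant is given by \eqref{fujiki}. This completes the proof of
Theorem \ref{main}.

\begin{cor}
There is a 12-dimensional family of singular irreducible symplectic V-manifolds
of dimension 10, locally parametrized by the period domain of
$U^2\oplus U(2)\oplus E_8(-2)$. Its members are smooth in codimension 5 and carry
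orbifold metrics with holonomy $\mathrm{Sp}(5)$.
\end{cor}
\begin{proof}
We take the Kuranishi family of $P$. Its members have the same singularities as
$P$, and its period map is a local isomorphism \cite{Fujiki,Torelli}. The
assertion on the holonomy follows from \cite{Campana}, since the smooth locus is
simply connected and $h^{2,0}=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHR} J. Alper, J. Hall, D. Rydh,
\emph{A Luna \'etale slice theorem for algebraic stacks},
Ann. of Math. 191 (2020).

\bibitem{ASF} E. Arbarello, G. Sacc\`a, A. Ferretti,
\emph{Relative Prym varieties associated to the double cover of an Enriques
surface}, J. Differential Geom. 100 (2015), arXiv:1211.4268.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven,
\emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem{BGMM} V. Bertini, A. Grossi, M. Mauri, E. Mazzon,
\emph{Terminalizations of quotients of compact hyperk\"ahler manifolds by induced
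symplectic automorphisms}, arXiv:2401.13632.

\bibitem{BCGPSV} E. Brakkee, C. Camere, A. Grossi, L. Pertusi, G. Sacc\`a,
S. Viktorova, \emph{Irreducible symplectic varieties via relative Prym
varieties}, arXiv:2404.03157.

\bibitem{Campana} F. Campana,
\emph{Orbifoldes \`a premi\`ere classe de Chern nulle},
The Fano Conference, Univ. Torino, 2004.

\bibitem{Carini} R. Carini,
\emph{Irreducible symplectic varieties via K3--del Pezzo double covers},
arXiv:2606.18357.

\bibitem{CD} F. Cossec, I. Dolgachev,
\emph{Enriques surfaces I}, Progr. Math. 76, Birkh\"auser, 1989.

\bibitem{FuMenet} L. Fu, G. Menet,
\emph{On the Betti numbers of compact holomorphic symplectic orbifolds of
dimension four}, Math. Z. 299 (2021).

\bibitem{Fujiki} A. Fujiki,
\emph{On primitively symplectic compact K\"ahler V-manifolds of dimension four},
in Classification of algebraic and analytic manifolds, Progr. Math. 39,
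Birkh\"auser, 1983.

\bibitem{KongSawon} X. Kong, J. Sawon,
\emph{On the Arbarello--Sacc\`a--Ferretti system in dimension four},
arXiv:2611.35359.

\bibitem{LLX} Y. Liu, Z. Liu, C. Xu,
\emph{Irreducible symplectic varieties with a large second Betti number},
J. Reine Angew. Math. (2025).

\bibitem{Luna} D. Luna,
\emph{Adh\'erences d'orbite et invariants}, Invent. Math. 29 (1975).

\bibitem{Markou} D. Markushevich, A. S. Tikhomirov,
\emph{New symplectic V-manifolds of dimension four via the relative compactified
Prymian}, Internat. J. Math. 18 (2007).

\bibitem{Menet} G. Menet,
\emph{Beauville--Bogomolov lattice for a singular symplectic variety of
dimension 4}, arXiv:1310.5314.

\bibitem{Torelli} G. Menet,
\emph{Global Torelli theorem for irreducible symplectic orbifolds},
J. Math. Pures Appl. 137 (2020).

\bibitem{Thirty} G. Menet,
\emph{Thirty-three deformation classes of compact hyperk\"ahler orbifolds},
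arXiv:2211.14524.

\bibitem{Mukai} S. Mukai,
\emph{Symplectic structure of the moduli space of sheaves on an abelian or K3
surface}, Invent. Math. 77 (1984).

\bibitem{Mumford1} D. Mumford,
\emph{Theta characteristics of an algebraic curve},
Ann. Sci. \'Ecole Norm. Sup. 4 (1971).

\bibitem{Mumford2} D. Mumford,
\emph{Prym varieties I}, in Contributions to analysis, Academic Press, 1974.

\bibitem{Namikawa} Y. Namikawa,
\emph{Extension of 2-forms and symplectic varieties},
J. Reine Angew. Math. 539 (2001).

\bibitem{OGrady} K. O'Grady,
\emph{The weight-two Hodge structure of moduli spaces of sheaves on a K3
surface}, J. Algebraic Geom. 6 (1997).

\bibitem{PR} A. Perego, A. Rapagnetta,
\emph{Irreducible symplectic varieties from moduli spaces of sheaves on K3 and
Abelian surfaces}, Algebr. Geom. 10 (2023).

\bibitem{Saito} M. Saito,
\emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

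\bibitem{Schwald} M. Schwald,
\emph{Fujiki relations and fibrations of irreducible symplectic varieties},
\'Epijournal G\'eom. Alg\'ebrique 4 (2020).

\end{thebibliography}

\end{document}
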